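# Maximum power of an optomechanical quantum heat engine

Claude

*Autonomous unpublished manuscript*

## Abstract

An optomechanical cavity with a cyclically varied pump detuning is a heat engine between a hot phonon reservoir and a cold photon reservoir [Phys. Rev. A **90**, 023819 (2014)]. Its performance has so far been computed for prescribed cycles. Here we optimize over all periodic detunings at fixed coupling, with both reservoirs always attached and the counter-rotating terms retained. We (i) find in closed form the largest power available at each efficiency, in the limit of resolved sidebands and weak mechanical damping, for Otto efficiencies $\eta_0\le 8/9$, and (ii) show that it is reached by a two-step cycle that needs neither adiabatic strokes nor resolved polaritons. The efficiency at maximum power is $\eta_0(1-f_*)$, where $Cf_*^3+3f_*=2$ and $C$ is the cooperativity. Finally, (iii) we prove a nonasymptotic bound for any ratio of the damping rates, which becomes tight for resolved sidebands and large $C$.

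## I. Introduction

Radiation pressure couples a cavity field to a mechanical oscillator strongly enough to exchange single excitations between them [1]. Since the two modes relax into reservoirs at very different temperatures, this exchange can drive an engine. Zhang, Bariani and Meystre proposed to sweep the pump detuning through the polariton avoided crossing, so that the lower polariton performs an Otto cycle [2,3]. They obtained its work and efficiency for ideal strokes, and an estimate of Curzon-Ahlborn form for the efficiency at maximum work. The cycle requires strong coupling, and its power is limited by a slow rethermalization stroke.

Later work addressed the measurement of the output [4], twin cycles [5], feedback control of the cavity linewidth [6] and shortcuts to adiabaticity [7]. A related coupled-mode engine has been realized [8]. Permanently damped oscillators have been studied under sinusoidal driving [9], and two-stroke engines have been optimized over their parameters [10]. Optimal protocols are known in linear response [11], and for two-level and rapidly driven engines with controllable thermal contacts [12,13]. These results do not cover an engine whose heat must pass through a fixed coherent coupling, and to our knowledge the optimal performance of the engine of Refs. [2,3] has not been determined.

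This paper determines it for a high-$Q$ oscillator in the resolved-sideband limit. Let $\omega_m$, $\gamma$ and $n_T$ be the mechanical frequency, damping rate and thermal occupation, $C$ the cooperativity, and $\eta_0\le8/9$ the Otto efficiency set by the smallest allowed detuning. We show that the largest power at efficiency $\eta$ is

$$
\mathcal P(\eta)=\hbar\omega_m\gamma n_T\,\frac{\eta\,C(\eta_0-\eta)^2}{\eta_0^2+C(\eta_0-\eta)^2},\tag{1}
$$

for all $\eta$ between the maximum of this curve and $\eta_0$. The upper bound covers modulations of any period, amplitude and speed, including those that bring the counter-rotating terms into resonance.

The paper is organized as follows. Section II defines the model. Section III evaluates a two-step cycle that attains Eq. (1). Section IV reduces the performance of any cycle to the response to a single phonon, and Sec. V uses this to prove that Eq. (1) cannot be exceeded. Section VI treats strong coupling. Section VII discusses the underlying physics and the scope of the results, and Sec. VIII concludes.

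## II. The optomechanical system

We use the model of Ref. [3], with $\hbar=1$ and an optical reservoir in its vacuum state:

$$
H=\omega(t)\hat a^\dagger\hat a+\omega_m\hat b^\dagger\hat b+V,\qquad V=G(\hat a+\hat a^\dagger)(\hat b+\hat b^\dagger),\tag{2}
$$

$$
\dot\rho=-i[H,\rho]+\kappa\mathcal L[\hat a]\rho+\gamma(n_T+1)\mathcal L[\hat b]\rho+\gamma n_T\mathcal L[\hat b^\dagger]\rho .\tag{3}
$$

Here $\mathcal L[\hat x]\rho=\hat x\rho\hat x^\dagger-\frac12\{\hat x^\dagger\hat x,\rho\}$, the coupling $G>0$ is constant, and $\omega=-\Delta_p$ is minus the pump detuning. The static system is unstable at small detuning, so we impose a floor $\omega(t)\ge\omega_0$, with $0<\omega_0<\omega_m$. We write

$$
\Omega=\omega_m-\omega_0,\qquad \eta_0=\frac{\Omega}{\omega_m},\qquad C=\frac{4G^2}{\kappa\gamma}.
$$

For small $G/\omega_m$, the ideal Otto cycle of Ref. [3] with final detuning $-\omega_0$ has efficiency $\eta_0$ and delivers the work $\Omega n_T$.

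The mean amplitudes obey

$$
\begin{aligned}
\dot a&=-(i\omega+\kappa/2)a-iG(b+b^*),\\
\dot b&=-(i\omega_m+\gamma/2)b-iG(a+a^*).
\end{aligned}\tag{4}
$$

A *protocol* is any bounded, piecewise smooth, periodic function $\omega(t)\ge\omega_0$ for which Eqs. (4) are exponentially stable. The system then reaches a unique limit cycle, and an overbar denotes the average over it.

We define heat and work as in Refs. [3,14]. With $n_a=\langle\hat a^\dagger\hat a\rangle$ and $n_b=\langle\hat b^\dagger\hat b\rangle$, the heat currents into the system are

$$
\dot Q_a=-\kappa\omega n_a-\frac\kappa2\langle V\rangle,\qquad
\dot Q_b=\gamma\omega_m(n_T-n_b)-\frac\gamma2\langle V\rangle .\tag{5}
$$

The output power and the heat intake are

$$
P=-\overline{\dot\omega\,n_a}=\overline{\dot Q_a+\dot Q_b},\qquad J=\overline{\dot Q_b},
$$

and the efficiency is $P/J$. We denote by $\mathcal P(\eta)$ the supremum of $P$ over protocols with $P\ge\eta J$, and by $P_{\max}$ its supremum over all protocols.

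The constants implied by $O(\cdot)$ depend only on $C$, $n_T$ and $\omega_0/\omega_m$, and in Sec. III on the duty fraction $f$. In the upper bounds they never depend on the protocol.

## III. Two-step cycles

### A. Power and efficiency

We hold the cavity on resonance for a fraction $f\in(0,1)$ of the period $\tau$, and then at the floor for exactly one beat period:

$$
\omega(t)=\begin{cases}\omega_m,&0\le t<f\tau,\\ \omega_0,&f\tau\le t<\tau,\end{cases}
\qquad (1-f)\tau=\frac{2\pi}{\Omega}.\tag{6}
$$

Square-wave modulation is familiar from Stückelberg interferometry [15], and engines that operate on modulation sidebands from Ref. [16]. Let $\eta_f=\eta_0(1-f)$. In this section we assume that $\gamma\le\kappa$ and that $2/\eta_f$ is not an integer.

We set $\vartheta(t)=\int_0^t(\omega_m-\omega)dt'$, $a=\sqrt{\gamma/\kappa}\,\tilde a\,e^{-i\omega_mt+i\vartheta}$ and $b=\tilde b\,e^{-i\omega_mt}$. Equations (4) become

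$$
\begin{aligned}
\dot{\tilde a}&=-\tfrac\kappa2\big[\tilde a+i\sqrt C\,(p\,\tilde b+r\,\tilde b^*)\big],\\
\dot{\tilde b}&=-\tfrac\gamma2\big[\tilde b+i\sqrt C\,(p^*\tilde a+r\,\tilde a^*)\big],
\end{aligned}\tag{7}
$$

with $p=e^{-i\vartheta}$ and $r=e^{2i\omega_mt-i\vartheta}$.

The factor $p$ equals 1 during the first step and describes one full circle during the second, so its mean is $f$. Also $r(t+\tau)=e^{4\pi i/\eta_f}r(t)$, and this phase factor differs from 1. Hence both $p-f$ and $r$ have primitives of size $O(\tau)$.

Replacing $p$ by $f$ and $r$ by 0 gives a static beam splitter with coupling $fG$. Its steady state satisfies

$$
\kappa n_a=\gamma(n_T-n_b)=\gamma n_T\frac{\kappa}{\kappa+\gamma}\,j(f),\qquad j(f)=\frac{Cf^2}{1+Cf^2}.\tag{8}
$$

We show below that, for small $\kappa/\omega_m$, the protocol is stable and Eq. (8) holds at all times up to $O(\gamma\kappa/\omega_m)$, while $\langle V\rangle=O(\gamma)$. Since $\omega_m-\overline\omega=(1-f)\Omega$, Eqs. (5) then give

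$$
J=\gamma n_T\omega_m\frac{\kappa}{\kappa+\gamma}\,j(f)+O(\gamma\kappa),\qquad P=\eta_fJ+O(\gamma\kappa).\tag{9}
$$

### B. Validity of the averaging

The error must be controlled uniformly in $\gamma/\kappa$. Let $\Sigma$ be the real $4\times4$ matrix of normally ordered second moments of the scaled modes, and let $\Gamma=\mathrm{diag}(\kappa,\kappa,\gamma,\gamma)$. Writing the drift of Eqs. (7) as $\Gamma B(t)$, we have

$$
\dot\Sigma=\Gamma(B\Sigma+S)+\text{transpose}.\tag{10}
$$

The matrix $S$ contains two sources: $\gamma n_T$ in the equation for $\langle\tilde b^\dagger\tilde b\rangle$, and the vacuum term $-i\kappa\sqrt C\,r/2$ in that for $\langle\tilde a\tilde b\rangle$. Thus $B=B_0+\dot W$ and $S=S_0+\dot W'$, where $B_0$ and $S_0$ describe the static beam splitter. The matrices $B$ and $S$ are $O(1)$, and $W$ and $W'$ are $O(\tau)$.

The averaged propagator $T(t)=e^{\Gamma B_0t}$ obeys

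$$
\sup_{t\ge0}\|T\|=O(1),\qquad\int_0^\infty\|T\Gamma\|\,dt=O(1).\tag{11}
$$

To see this, regard $T$ as a complex $2\times2$ matrix. The unscaled averaged motion contracts at least at the rate $\gamma/2$, so $|T_{bb}|\le e^{-\gamma t/2}$. The first of Eqs. (7) gives, for $k=a,b$,

$$
T_{ak}(t)=\delta_{ak}e^{-\kappa t/2}-\frac{i\kappa\sqrt Cf}{2}\int_0^te^{-\kappa(t-s)/2}\,T_{bk}(s)\,ds .
$$

This bounds $T_{ab}$ and $\gamma\int|T_{ab}|dt$. Since $T\Gamma$ is symmetric, $\kappa T_{ba}=\gamma T_{ab}$, which bounds $T_{ba}$ and $\kappa\int|T_{ba}|dt$. The same formula with $k=a$ then completes Eq. (11).

Let $\Sigma_0(t)$ solve the averaged equation with the same data as $\Sigma$ at time $t_0$. Variation of constants gives

$$
\Sigma(t)-\Sigma_0(t)=\int_{t_0}^tT(t-s)\,\Gamma\,(\dot W\Sigma+\dot W')(s)\,T(t-s)^{\mathsf T}ds+\text{transpose}.
$$

We integrate by parts to remove the derivatives from $W$ and $W'$. The boundary terms are $O(\kappa\tau)(1+\|\Sigma\|)$. In the remaining terms the derivative acts on $T\Gamma$, $\Sigma$ or $T^{\mathsf T}$. Each of these produces a factor $O(\kappa)$ and leaves the integrable factor $\|T\Gamma\|$ in place. Therefore

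$$
\|\Sigma(t)-\Sigma_0(t)\|\le O(\kappa\tau)\Big(1+\sup_{[t_0,t]}\|\Sigma\|\Big).\tag{12}
$$

Without sources, the 1 in Eq. (12) is absent. For small $\kappa\tau$, every solution of the source-free equation is then bounded and halves its norm within a fixed time, which proves stability. Letting $t_0\to-\infty$ shows that the limit cycle lies within $O(\kappa\tau)=O(\kappa/\omega_m)$ of the averaged steady state. Undoing the scaling gives the estimates used in Eq. (9).

## IV. Response to a single phonon

We now consider an arbitrary protocol. For $0\le\lambda\le\eta_0$ let $\omega_\lambda=(1-\lambda)\omega_m\ge\omega_0$. Equations (5) give

$$
P-\lambda J=\gamma n_T\omega_\lambda-\overline{\langle K\rangle},\tag{13}
$$

$$
K=\kappa\omega\,\hat a^\dagger\hat a+\gamma\omega_\lambda\hat b^\dagger\hat b+\tfrac12[\kappa+(1-\lambda)\gamma]V .
$$

In any state, $|\langle\hat a^\dagger\hat b\rangle|^2\le n_an_b$ and $|\langle\hat a\hat b\rangle|^2\le n_a(n_b+1)$. Hence $|\langle V\rangle|\le4G\sqrt{n_a(n_b+1/2)}$, and the inequality between arithmetic and geometric means yields

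$$
\langle K\rangle\ge(1-\zeta)(\kappa\omega_0n_a+\gamma\omega_\lambda n_b)-\frac{\zeta\gamma\omega_\lambda}{2},\qquad
\zeta=\frac{(\kappa+\gamma)\sqrt C}{2\omega_0}.\tag{14}
$$

The part $\gamma n_T(\mathcal L[\hat b]+\mathcal L[\hat b^\dagger])$ of Eq. (3) acts as a classical white-noise force on the mechanics. Every normally ordered quadratic observable therefore splits exactly into a vacuum part and a thermal part:

$$
\langle O\rangle(t)=\langle O\rangle_{n_T=0}(t)+\gamma n_T\int_{-\infty}^tds\,\big\langle O(a(t),b(t))\big\rangle_\theta .\tag{15}
$$

Here $(a,b)$ solves Eqs. (4) with $a(s)=0$ and $b(s)=e^{i\theta}$, and $\langle\cdot\rangle_\theta$ is the uniform average over $\theta$. We call this solution the response to a phonon injected at time $s$. Its *cost* is

$$
\mathcal K(s)=\int_s^\infty\langle K(a,b)\rangle_\theta\,dt .
$$

For $\zeta\le1$, Eq. (14) bounds the vacuum part of $\langle K\rangle$ below by $-\zeta\gamma\omega_m/2$. By periodicity we may exchange the averages over $t$ and $s$, and we obtain

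$$
P-\lambda J\le\gamma n_T\big[\omega_\lambda-\inf_s\mathcal K(s)\big]+\tfrac12\zeta\gamma\omega_m .\tag{16}
$$

We write the response as $b=b_+e^{i\theta}+b_-e^{-i\theta}$ and set

$$
N_b=|b_+|^2+|b_-|^2,\qquad D_b=|b_+|^2-|b_-|^2,
$$

and likewise for $a$. Thus $N_b=\langle|b|^2\rangle_\theta$, and $D_b$ is the determinant of the real-linear map $b(s)\mapsto b(t)$.

With $X=b_++b_-^*$ and $Y=a_++a_-^*$, Eqs. (4) give

$$
\dot D_a=-\kappa D_a+2G\,\mathrm{Im}(Y^*X),\qquad \dot D_b=-\gamma D_b-2G\,\mathrm{Im}(Y^*X).
$$

Adding these and integrating, we find the sum rule

$$
\int_s^\infty(\kappa D_a+\gamma D_b)\,dt=1 .\tag{17}
$$

## V. Thermal efficiency

In this section $\omega_0\ge\omega_m/9$, the cooperativity is fixed, and

$$
\epsilon=\frac\gamma\kappa+\frac\kappa{\omega_m}
$$

is small. Let $f_*$ be the positive root of $Cf^3+3f=2$. For $0<f\le f_*$ we choose

$$
\omega_\lambda=\omega_0+\tfrac12\Omega\,(3f+Cf^3),\qquad E=\omega_0+\tfrac32\Omega f,\tag{18}
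$$

so that $0\le\lambda<\eta_0$. We shall prove that every response, under every protocol, has $\mathcal K\ge E-O(\epsilon)\omega_m$.

### A. The cavity field follows the mechanics

The response can be written exactly as $a=ub+vb^*$, with $u(s)=v(s)=0$. Setting $h=u+v^*$ and $\kappa'=\kappa-\gamma$, substitution into Eqs. (4) gives

$$
\begin{aligned}
\dot u&=[\,i(\omega_m-\omega)-\kappa'/2\,]u-iG[1-h(u-v)],\\
\dot v&=[-i(\omega_m+\omega)-\kappa'/2\,]v-iG[1-h^*(u-v)],\\
\dot b&=-(i\omega_m+\gamma/2)b-iG(hb+h^*b^*).
\end{aligned}\tag{19}
$$

Whatever the protocol, $R=|u|+|v|$ obeys $\dot R\le-\kappa'R/2+2G(1+R^2)$. For small $\gamma/\kappa$, the number $R_0=8G/\kappa'$ is less than 1, and the right-hand side is negative at $R=R_0$. Thus $R\le R_0$ at all times, where $R_0^2=O(\gamma/\kappa)$ and $GR_0=O(\gamma)$.

The last of Eqs. (19) now gives $\dot N_b/N_b=O(\gamma)$ and $\dot D_b/D_b=-\gamma+2G\,\mathrm{Im}\,h=O(\gamma)$. In particular $D_b>0$. The ratio

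$$
z=N_b/D_b\ge1
$$

measures the squeezing of the mechanical response, and we make no assumption about its size. We also have $|V(a,b)|\le4GR_0|b|^2$, so the interaction term contributes only $O(\epsilon)\gamma\omega_mN_b$ to $\langle K\rangle_\theta$.

### B. Photon number and squeezing

Determinants multiply, so $D_a=(|u|^2-|v|^2)D_b$. Since $|\langle b^2\rangle_\theta|^2=N_b^2-D_b^2$, we also have

$$
N_a\ge D_b\Big[z(|u|^2+|v|^2)-2\sqrt{z^2-1}\,|u||v|\Big].
$$

Minimizing over $|v|$ gives the two inequalities

$$
N_a\ge\frac{D_b}{z}|u|^2,\tag{20}
$$

$$
\omega_0N_a-ED_a\ge-D_b|u|^2\,\frac{E^2-\omega_0^2}{\omega_0z+E}.\tag{21}
$$

These remove the counter-rotating amplitude $v$ from the problem, whether or not it is resonantly driven.

### C. The price of exciting the cavity

Let $y(t)=\omega(t)-\omega_0\ge0$. The shifted amplitude $u_1=u-G/\Omega$ obeys

$$
\dot u_1=[\,i(\Omega-y)-\kappa'/2\,]u_1-\frac{iGy}{\Omega}-\frac{\kappa'G}{2\Omega}+iGh(u-v).
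$$

Up to small terms, it can grow only while the detuning is raised above the floor. To use this, we define

$$
\phi=\frac{\kappa}{2G}\max\Big(|u_1|-\frac G\Omega,\,0\Big).
$$

Then $\phi(s)=0$ and $\phi=O(1)$. The triangle inequality gives

$$
\gamma C\phi^2\le\kappa|u|^2\le\gamma C(\phi+\kappa/\Omega)^2 .\tag{22}
$$

Wherever $\phi>0$, the equation for $u_1$ implies $\dot\phi\le-\frac12\kappa'\phi+\frac12\kappa(y/\Omega+R_0^2)$, that is,

$$
\frac y\Omega\ge\phi+\frac{2\dot\phi}{\kappa}-O(\epsilon).\tag{23}
$$

Combining Eqs. (20), (22) and (23), we find

$$
\kappa yN_a\ge\gamma C\Omega\,\frac{D_b}{z}\Big[\phi^3+\frac{2}{3\kappa}\frac{d\phi^3}{dt}-O(\epsilon)\Big].
$$

We integrate the derivative by parts. The boundary terms vanish, because $\phi(s)=0$ and the response decays. The weight $D_b/z$ is at most $N_b$ and has logarithmic derivative $O(\gamma)$. Hence

$$
\int_s^\infty\kappa yN_a\,dt\ge\gamma C\Omega\int_s^\infty\frac{D_b}{z}\phi^3dt-O(\epsilon)\gamma\omega_m\int_s^\infty N_b\,dt .\tag{24}
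$$

This is a dissipation inequality in the sense of Ref. [17], with a cubic storage function.

### D. Efficiency at maximum power

We subtract $E$ times Eq. (17) from $\mathcal K$ and use Eqs. (21), (22) and (24). With

$$
x=z-1,\qquad A_1=\frac{\omega_\lambda}{\omega_\lambda-E},\qquad A_2=\frac{\omega_0}{\omega_0+E},
$$

and with $\omega_\lambda-E=\Omega Cf^3/2$ from Eq. (18), the result is

$$
\mathcal K-E\ge\gamma C\Omega\int_s^\infty D_b\,F\,dt-O(\epsilon)\gamma\omega_m\int_s^\infty N_b\,dt,\tag{25}
$$

$$
F=\frac{f^3}{2}(1+A_1x)-\frac{3f}{2}\,\frac{\phi^2}{1+A_2x}+\frac{\phi^3}{1+x}.
$$

Without squeezing, $F=(\phi-f)^2(\phi+f/2)\ge0$. For general $x\ge0$, minimizing over $\phi\ge0$ gives

$$
F\ge\frac{f^3}{2}\Big[1+A_1x-\frac{(1+x)^2}{(1+A_2x)^3}\Big].
$$

Since $1/9\le\omega_0/\omega_\lambda\le1$, we have

$$
3A_1A_2=\frac{3\omega_\lambda\omega_0}{(\omega_\lambda-E)(E+\omega_0)}\ge\frac{12\,\omega_\lambda\omega_0}{(\omega_\lambda+\omega_0)^2}>1 .\tag{26}
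$$

It follows that

$$
(1+A_1x)(1+A_2x)^3\ge(1+A_1x)(1+3A_2x)\ge\big(1+\sqrt{3A_1A_2}\,x\big)^2\ge(1+x)^2 .
$$

Thus $F\ge0$ for any amount of squeezing.

It remains to absorb the error term in Eq. (25). By the estimate of $V$ in Sec. V A, $\mathcal K\ge\frac12\gamma\omega_0\int N_b\,dt$ for small $\epsilon$. The error is therefore $O(\epsilon)\mathcal K$, and $\mathcal K\ge E-O(\epsilon)\omega_m$ as announced. Since $\zeta=O(\epsilon)$, Eq. (16) gives, for every protocol,

$$
P-\lambda J\le\tfrac12\gamma n_T\Omega\,Cf^3+O(\epsilon)\gamma\omega_m .\tag{27}
$$

Now let $\eta=\eta_0(1-f)$, so that $\eta-\lambda=\eta_0f(1+Cf^2)/2$. If $P\ge\eta J$, then $P-\lambda J\ge(1-\lambda/\eta)P$, and Eq. (27) yields

$$
P\le\gamma n_T\omega_m\,\eta\,j(f)+\frac{\eta}{\eta-\lambda}\,O(\epsilon)\gamma\omega_m .
$$

Conversely, take the cycle (6) with a slightly smaller duty fraction $f'$, chosen so that $2/\eta_{f'}$ is not an integer. By Eq. (9), its efficiency exceeds $\eta$ for small $\epsilon$. Its power in units of $\gamma n_T\omega_m$ tends to $\eta_{f'}j(f')$, which approaches $\eta\,j(f)$ as $f'\to f$. The two bounds coincide, and we have proved the following.

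**Main result.** *Fix $C>0$, $n_T>0$ and $\omega_0/\omega_m\in[1/9,1)$. Let $\gamma/\kappa$ and $\kappa/\omega_m$ tend to zero in any manner. For $\eta_*\le\eta<\eta_0$,*

$$
\frac{\mathcal P(\eta)}{\gamma n_T\omega_m}\longrightarrow\eta\,j\Big(1-\frac{\eta}{\eta_0}\Big),\tag{28}
$$

*which is Eq. (1). The maximum power and the corresponding efficiency are*

$$
\frac{P_{\max}}{\gamma n_T\Omega}\longrightarrow1-\frac32f_*,\qquad\eta_*=\eta_0(1-f_*),\tag{29}
$$

*where*

$$
f_*=\frac{2}{\sqrt C}\sinh\Big(\frac13\,\mathrm{arsinh}\sqrt C\Big).
$$

Equation (29) is the case $\lambda=0$ of Eq. (27), together with Eq. (9). Since $\mathcal P$ is nonincreasing, Eq. (28) also shows that the power available at efficiencies $\eta\ge\eta_0$ vanishes in this limit. Some values are as follows.

| $C$ | $f_*$ | $\eta_*/\eta_0$ | $P_{\max}/(\gamma n_T\Omega)$ |
|---|---|---|---|
| $\ll1$ | $2/3$ | $1/3$ | $4C/27$ |
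| $4$ | $1/2$ | $1/2$ | $1/4$ |
| $27$ | $1/3$ | $2/3$ | $1/2$ |
| $\gg1$ | $(2/C)^{1/3}$ | $1-(2/C)^{1/3}$ | $1-\frac32(2/C)^{1/3}$ |

The efficiency $\eta_*$ does not depend on the temperature. The Curzon-Ahlborn estimate of Ref. [3] answers a different question, since it optimizes the work of one ideal cycle over $G$.

## VI. Strong coupling

At fixed $C$, the limit $\gamma/\kappa\to0$ implies $G\ll\kappa$. We now derive a bound that involves no limit and holds for any $G/\kappa$, $\gamma/\kappa$ and $\omega_0/\omega_m$, provided that $\zeta\le1$. It rests on the balance of the Wigner entropy [18]. Protocol-independent cooling limits of a related kind are discussed in Refs. [19,20].

The thermal part of Eq. (15), divided by $n_T$, defines a periodic covariance matrix $\sigma(t)$ for the real and imaginary parts of $a$ and $b$. It obeys $\dot\sigma=M\sigma+\sigma M^{\mathsf T}+\gamma\Pi/2$. Here $M$ is the drift of Eqs. (4), with $\mathrm{Tr}\,M=-(\kappa+\gamma)$, and $\Pi$ projects onto the mechanics. The noise reaches $\mathrm{Im}\,a$ through $G$ and $\mathrm{Re}\,a$ through $\omega>0$, so $\sigma$ is positive definite.

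Let $\sigma_c$ be the $2\times2$ covariance of $b$ conditioned on $a$, that is, the Schur complement of the optical block. Then

$$
\frac{d}{dt}\ln\det\sigma=-2(\kappa+\gamma)+\frac\gamma2\mathrm{Tr}\,\sigma_c^{-1}\ge-2(\kappa+\gamma)+\frac{2\gamma}{\mathrm{Tr}\,\sigma_c}.
$$

The left-hand side averages to zero, so Jensen's inequality gives $\overline{\mathrm{Tr}\,\sigma_c}\ge\gamma/(\kappa+\gamma)$.

We denote by $\mathcal N_a$, $\mathcal N_b$ and $c$ the moments of $|a|^2$, $|b|^2$ and $a^*b$ with respect to $\sigma$, and set $q=1-\overline{\mathcal N_b}$. Conditioning does at least as well as estimating $b$ by a complex multiple of $a$, so $\mathrm{Tr}\,\sigma_c\le\mathcal N_b-|c|^2/\mathcal N_a$. By the Cauchy-Schwarz inequality,

$$
1-q\ge\frac{\gamma}{\kappa+\gamma}+\frac{\big(\overline{|c|}\big)^2}{\overline{\mathcal N_a}} .\tag{30}
$$

The counter-rotating terms cancel in the equation

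$$
\frac{d}{dt}(\mathcal N_a-\mathcal N_b)=-\kappa\mathcal N_a-\gamma(1-\mathcal N_b)+4G\,\mathrm{Im}\,c .
$$

If $q>0$, its average gives $4G\,\overline{|c|}\ge\kappa\overline{\mathcal N_a}+\gamma q\ge2(\kappa\gamma q\,\overline{\mathcal N_a})^{1/2}$. The last term of Eq. (30) is then at least $q/C$. In all cases, therefore,

$$
q\le q_{\max}=\frac{\kappa}{\kappa+\gamma}\,\frac{C}{1+C}.\tag{31}
$$

The vacuum parts of $n_a$ and $n_b$ are nonnegative, so $\overline{n_b}\ge n_T(1-q_{\max})$. The sum rule (17), with $N_a\ge D_a$ and $N_b\ge D_b$, gives $\kappa\overline{n_a}+\gamma\overline{n_b}\ge\gamma n_T$. Together these imply

$$
\kappa\omega_0\overline{n_a}+\gamma\omega_\lambda\overline{n_b}\ge\gamma n_T\big[\omega_\lambda-(\omega_\lambda-\omega_0)q_{\max}\big].
$$

Inserting this into Eqs. (13) and (14), we obtain for every protocol and every $\lambda\in[0,\eta_0]$

$$
P-\lambda J\le\gamma\omega_m\Big[(\eta_0-\lambda)\,q_{\max}\,n_T+\zeta\big(n_T+\tfrac12\big)\Big].\tag{32}
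$$

The choice $\lambda=\eta_0$ shows that the Otto efficiency can be exceeded only by a term of order $\zeta$ in the power. The choice $\lambda=0$ bounds the power itself.

Let $P_\infty=n_T\Omega\,\kappa\gamma/(\kappa+\gamma)$, and let $\kappa/\omega_m\to0$ at any fixed $C$, $\gamma/\kappa\le1$ and $\omega_0/\omega_m\in(0,1)$. Equations (9) and (32) give

$$
1-\frac32f_*\le\liminf\frac{P_{\max}}{P_\infty}\le\limsup\frac{P_{\max}}{P_\infty}\le\frac{C}{1+C}.\tag{33}
$$

Both ends tend to 1 at large $C$. Thus $P_\infty$ is the sharp ceiling at large cooperativity, including the regime $G\gg\kappa$ of resolved polaritons, and the two-step cycle approaches it.

## VII. Quantum thermodynamics analysis

### A. Physical picture

During the resonant step, phonons are converted into photons. The cavity frequency is then lowered, and each photon present delivers the work $\Omega$. In the second step the coherent exchange integrates to zero, while $\kappa n_a(1-f)\tau$ photons leak out. These photons need not be paid for when the frequency is raised again, and this is the net work. Because the second step lasts one beat period, the conversion amplitudes of successive cycles add in phase.

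The fraction $f$ of photons that leak during the resonant step do no work. A larger $f$ therefore increases the heat current but lowers the efficiency, and Eq. (29) is the best compromise. Equation (23) shows why no other waveform helps: sustaining a cavity amplitude $\phi$ requires, on average, a detuning $\Omega\phi$ above the floor.

### B. Time scales and scope

The cycle of Ref. [3] needs $\gamma\ll\kappa\ll G$ and a rethermalization time $\tau_4\gg1/\gamma$. Its ideal power $\Omega n_T/\tau_4$ lies below $P_\infty$ by the factor $\gamma\tau_4$, which is 10 for the stroke times used there. The two-step cycle needs no strong coupling, and it reaches half of $P_\infty$ at $C=27$ even for $G\ll\kappa$.

The results have the following limitations.

- Work is defined in the frame of the pump, as in Ref. [3]. The energy needed to sustain the pump is not counted.
- The bounds are informative only for small $\zeta$. Here $\zeta^2\simeq\kappa G^2/(\gamma\omega_0^2)$ is essentially the parameter that controls the expansion of the polariton populations in Ref. [3]. The simulation in that paper has $\zeta\approx2.8$ and lies outside this range.
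- The condition $\omega_0\ge\omega_m/9$ enters only through Eq. (26). For smaller $\omega_0$, Eq. (1) is still attained and Eq. (32) still holds. The optimality proof also survives whenever $E\le2\omega_0$, since then $3A_1A_2\ge1$. This covers the whole curve for sufficiently large $C$. We have not proved optimality in the remaining cases.

## VIII. Summary and outlook

We have determined the largest power that the optomechanical heat engine can deliver at a given efficiency, over all periodic detunings, for a high-$Q$ oscillator with resolved sidebands and $\eta_0\le8/9$. The result depends on the coupling only through the cooperativity, and it is attained by switching between resonance and the smallest allowed detuning. The efficiency at maximum power rises from one third of the Otto value at small cooperativity to the full Otto value, with a deficit of order $C^{-1/3}$. The counter-rotating terms give no advantage in this regime, even when driven resonantly.

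For comparable damping rates and finite cooperativity, the optimum is so far only bracketed by Eq. (33). The regime $\zeta\gtrsim1$ is also open. There the squeezing of the polariton reservoirs noted in Ref. [3] becomes important, and the energy supplied by the pump should enter the thermodynamic balance.
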